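\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsfonts}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}

\begin{document}
\begin{center}
{\bf A SINGLE EDGE CAN CHANGE THE CRITICAL VALUES\\
OF THE CONTACT PROCESS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
The contact process on an infinite connected graph is studied.
Pemantle and Stacey conjectured that its critical value is unaffected
by a change of finitely many edges which keeps the graph connected.
The conjecture is disproved, both for global and for local survival.
The counterexample is a tree of bounded degree and linear growth to
which one edge is added. Moreover, for every small $b$ there is a
connected graph of bounded degree on which one additional edge moves
both critical values from at least $b$ to at most $40b^{2}$. A change
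of the recovery rate at one vertex has the same effect. The
construction rests on an auxiliary age-dependent branching process
formed by pieces of infection paths subject to a taboo. This process
is subcritical, but its particles may live very long.

\vskip0,5cm {\it Keywords and phrases}: contact process, critical
value, Pemantle-Stacey conjecture, local modification of a graph,
age-dependent branching process, taboo probabilities, extinction
time.

\vskip0,5cm {\it $2020$ AMS classification}: 60K35, 60J80, 82C22
\end{abstract}

\section{Introduction}

The \emph{contact process}, introduced in \cite{H}, describes an
infection spreading over the vertices of a graph. An infected vertex
recovers at rate 1 and infects each neighbour at rate $\lambda$. On
an infinite connected graph $G$ the process has two \emph{critical
values}. Above $\lambda_{1}(G)$ an infection started at one vertex
has a positive chance to persist forever. Above
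$\lambda_{2}(G)\geq\lambda_{1}(G)$ it has a positive chance to revisit
that vertex at arbitrarily late times. The two values agree on
$\mathbb{Z}^{d}$ and may differ on trees (see \cite{L} and \cite{P}).

In a branching random walk particles can pile up at a site, so a
change of the rates at this site can turn extinction into survival.
In the contact process a vertex carries at most one infection, and one
expects local changes to be harmless. Pemantle and Stacey \cite{PS}
conjectured that \emph{two connected graphs which differ in finitely
many edges have the same critical value}. Jung \cite{J} confirmed this
when one of the graphs is vertex-transitive. Szab\'o and Valesin
\cite{SV1} showed that connectedness cannot be dropped. They found a
tree of unbounded degree with $\lambda_{1}=0$ which the removal of one
edge splits into two trees with $\lambda_{1}\geq1/4$. In \cite{SV2}
they considered an analogous percolation model on $G\times\mathbb{Z}$
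and proved that its critical point depends continuously on the local
parameter. As far as we know, the conjecture itself has remained open.

We show that it is false for both critical values, even for trees of
bounded degree. We also show that a single edge can divide the
critical values of a connected graph by an arbitrarily large factor.

The idea comes from the work of Bulinskaya \cite{B} on catalytic
branching random walk. There the trajectories are cut at their visits
to distinguished sites. The pieces, described by \emph{hitting times
with taboo}, become particles of an auxiliary Bellman-Harris process.
Criticality of that process is decided by the masses of the taboo
distributions, whereas its long-time behavior depends also on their
heavy tails. We cut infection paths in the same way and design a graph
on which the masses are small and the tails are very heavy. The first
property gives extinction. The second one allows a local change to
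produce survival.

Section 2 contains the definitions and three theorems. In Section 3 we
build finite graphs which retain the infection for a prescribed time.
In Section 4 we assemble them into an infinite graph and prove
extinction by means of the auxiliary branching process. Section 5
treats survival after the modification and completes the proofs.

\section{Main results}

We use the graphical construction of the contact process (see
\cite{L}). Every vertex carries a Poisson process of \emph{recovery
marks} with intensity 1. Every ordered pair $(x,y)$ of neighbours
carries a Poisson process of \emph{arrows} from $x$ to $y$ with
intensity $\lambda$. All these processes are independent, and their
points are called \emph{marks}. We write ${\sf P}_{\lambda}$ and
${\sf E}_{\lambda}$ for the probability and the expectation.

An \emph{infection path} runs forward in time, avoids recovery marks
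and changes its vertex only along arrows. The notation
$(x,s)\to(y,t)$ means that such a path leads from $x$ at time $s$ to
$y$ at time $t$. The marks \emph{inside} a subgraph $H$ are the
recovery marks at its vertices and the arrows along its edges. The
process on $H$ is built from these marks only. The process started at
a vertex $o$ is $\xi_{t}:=\{y:(o,0)\to(y,t)\}$, and
\begin{eqnarray*}
\lambda_{1}(G)&:=&\inf\{\lambda:{\sf P}_{\lambda}(\xi_{t}\neq\varnothing\mbox{ for all }t)>0\},\\
\lambda_{2}(G)&:=&\inf\{\lambda:{\sf P}_{\lambda}(o\in\xi_{t}\mbox{ for arbitrarily large }t)>0\}.
\end{eqnarray*}
The two events are called \emph{global} and \emph{local survival}.
For a connected graph the critical values do not depend on $o$, and
they cannot increase when the graph is enlarged. A graph has
\emph{linear growth} if the ball of radius $R$ around a fixed vertex
contains $O(R)$ vertices.

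\begin{Th}\label{T:tree}
For every sufficiently small $b>0$ there exist a tree $G$ of bounded
degree and linear growth and a graph $G'$, obtained from $G$ by adding
one edge, such that
$$\lambda_{1}(G')\leq\lambda_{2}(G')\leq\frac{3b}{4}<b\leq\lambda_{1}(G)\leq\lambda_{2}(G).$$
Moreover, for each $i=1,2$ there is a tree of bounded degree whose
critical value $\lambda_{i}$ strictly decreases when one leaf is
attached to it.
\end{Th}

\begin{Th}\label{T:square}
For every $b\in(0,1/40)$ there exist a connected graph $G$ of bounded
degree and linear growth and a graph $G'$, obtained from $G$ by adding
one edge, such that
$$\lambda_{1}(G')\leq\lambda_{2}(G')\leq40b^{2}<b\leq\lambda_{1}(G)\leq\lambda_{2}(G).$$
\end{Th}

\begin{Th}\label{T:rates}
Put $a=3b/4$ in the case of Theorem \ref{T:tree} and $a=40b^{2}$ in
the case of Theorem \ref{T:square}. The graph $G$ in these theorems
can be chosen so that the contact process on $G$ with infection rate
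$a$ survives locally with positive probability after either of the
following changes:

{\rm (i)} the recovery rate at one particular vertex is replaced by a
sufficiently small positive number;

{\rm (ii)} the infection rate along one particular edge, in both
directions, is replaced by a sufficiently large finite number.
\end{Th}

We do not know whether the exponent 2 in Theorem \ref{T:square} can be
improved.

Let us explain informally where this exponent comes from. Take a
finite graph which retains the infection for a time $L$ (a
\emph{trap}) and join it to the origin by a long path which the
infection crosses with probability $\pi$. One infection of the origin
causes on average about $\pi^{2}L$ returns from the trap. The mean
duration of its excursion, however, is about $\pi L$. We use a
sequence of traps with
$$\pi^{-1}\ll L\ll\pi^{-2}.$$
By the second relation the returns are too rare to sustain the
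process. Suppose now that a local change keeps the origin infected for
a long time. By the first relation the origin then infects the next
trap, and this trap reinfects the origin often enough to keep it
active until a further trap is reached.

The situation resembles one-dimensional long-range percolation
\cite{NS}, with time in the role of space. Traps relaying the
infection to one another are familiar from \cite{P} and \cite{SV1}.
The new ingredients are the window for $L$ displayed above and the
feedback through the origin.

\section{Construction of traps}

For a finite graph $H$ let $\tau(H)$ be the extinction time of the
contact process on $H$ started with all vertices infected. Clearly
${\sf E}_{\lambda}\tau(H)\geq1$. By monotonicity and the Markov
property,
${\sf P}_{\lambda}(\tau(H)>jt)\leq{\sf P}_{\lambda}(\tau(H)>t)^{j}$.
Summation over $j\geq0$ gives the known inequality (cf. \cite{MMVY})
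\begin{equation}\label{basic}
{\sf P}_{\lambda}(\tau(H)\leq t)\;{\sf E}_{\lambda}\tau(H)\leq t,\quad t>0.
\end{equation}

Let $0<a<b\leq1/4$. We say that finite connected rooted graphs
$H(\ell)$,$\ell\in\mathbb{N}$, form an \emph{$(a,b)$-family of traps} if two
conditions hold. Firstly, their degrees are uniformly bounded,
$|H(\ell)|=O(\ell)$ and ${\rm diam}\,H(\ell)=O(\ln\ell)$. Secondly,
there are constants
\begin{equation}\label{alpha_beta}
\alpha>\ln\frac{9}{a},\qquad\beta<2\ln\frac{1}{2b}
\end{equation}
such that for all large $\ell$
\begin{equation}\label{trap}
{\sf E}_{a}\tau(H(\ell))\geq e^{\alpha\ell},\qquad
{\sf P}_{b}\left(\tau(H(\ell))\leq\sqrt{\ell}\right)\geq e^{-\beta\ell}.
\end{equation}

The traps will consist of many copies of a star $S_{D}$ with $D$
leaves or of a complete graph $K_{D}$ on $D$ vertices. Estimates for
stars of the following kind go back to \cite{P}; see also \cite{CD}
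and \cite{HD}. We prove the form that we need.

\begin{Lm}\label{L:blocks}
For fixed $\lambda\in(0,1/4]$ and $D\to\infty$ one has
\begin{eqnarray*}
\ln{\sf E}_{\lambda}\tau(K_{D})&\geq&(1+o(1))D\ln D,\\
\ln{\sf P}_{\lambda}(\tau(K_{D})\leq3\ln D)&\geq&-(1+o(1))D\ln D,\\
\ln{\sf E}_{\lambda}\tau(S_{D})&\geq&\left(\frac{\lambda\ln(1+\lambda)}{1+2\lambda}+o(1)\right)D,\\
\ln{\sf P}_{\lambda}(\tau(S_{D})\leq3\ln D)&\geq&\left(\ln(1-\lambda^{2})+o(1)\right)D.
\end{eqnarray*}
\end{Lm}
{\sc Proof. }On $K_{D}$ the number of infected vertices is a
birth-and-death chain with birth rates $\lambda i(D-i)$ and death
rates $i$. Its mean absorption time from state 1 equals
$$\sum_{j=1}^{D}\frac{1}{j!}\prod_{i=1}^{j-1}\lambda i(D-i)\geq\frac{\lambda^{D-1}(D-1)!}{D}.$$
This proves the first bound. The process dies out by time $1/D$ if
the interval $[0,1/D]$ contains no arrow and contains a recovery mark
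at every vertex. This event has probability at least
$e^{-\lambda D}(2D)^{-D}$, which proves the second bound.

On $S_{D}$ let $j$ be the number of infected leaves and let
$c\in\{0,1\}$ indicate infection of the centre. Fix $\phi\in(0,1)$ and
$0<\rho<\lambda/(1+2\lambda)$. Define $z$ by $1/z=1+\lambda(1-\phi)$
and set $\Phi(j,c):=z^{j}\phi^{c}$, $j_{*}:=\lfloor\rho D\rfloor$. For
the generator $\mathcal{L}$ of the process we have
\begin{eqnarray*}
\mathcal{L}\Phi(j,0)/\Phi(j,0)&=&j(1/z-1)-\lambda j(1-\phi)=0,\\
\mathcal{L}\Phi(j,1)/\Phi(j,1)&=&(1-z)\left(j/z-\lambda(D-j)\right)+1/\phi-1\\
&\leq&(1-z)\left((1+2\lambda)j-\lambda D\right)+1/\phi-1.
\end{eqnarray*}
The last expression is negative for $j\leq j_{*}$ and large $D$. By
optional stopping, the process started with $j=j_{*}$ dies out before
$j$ reaches $j_{*}+1$ with probability at most $z^{j_{*}}$. The mean
number of jumps from $j_{*}+1$ to $j_{*}$ before time $t$ is at most
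$Dt$. Hence ${\sf P}_{\lambda}(\tau(S_{D})\leq t)\leq Dtz^{j_{*}}$, and
so ${\sf E}_{\lambda}\tau(S_{D})\geq z^{-j_{*}}/(4D)$. Letting
$\phi\to0$ and $\rho\to\lambda/(1+2\lambda)$ gives the third bound.

For the fourth bound we keep the centre infected until time $\ln D$,
which can only delay extinction. At that time the leaves are infected
independently, each with probability at most $\lambda+1/D$. With
probability at least $1/(4D)$, the next interval of length $1/D$
contains no arrow and contains a recovery mark at the centre. After
this interval we require that each leaf infected at time $\ln D$ have
a recovery mark within time $\ln D$ and before its first arrow to the
centre. An infected leaf violates this requirement with probability at
most $\lambda+1/D$, independently of the others. If no leaf violates
it, the centre is never reinfected and the process dies out by time
$3\ln D$. Thus the probability in question is at least
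$(4D)^{-1}(1-(\lambda+1/D)^{2})^{D}$. $\square$

\medskip
The next lemma says that extinction times nearly multiply when two
graphs are joined. An inequality of this type was obtained in
\cite{SchV} for $\lambda>\lambda_{1}(\mathbb{Z})$. We need small
$\lambda$ and use the sprinkling method of percolation theory.

\begin{Lm}\label{L:gluing}
Let a connected graph $H$ have at most $m$ vertices and diameter at
most $d\in\mathbb{N}$, and let $H_{1},H_{2}$ be disjoint subgraphs of
$H$. Assume that $0<\lambda'<\lambda\leq1$ and
${\sf E}_{\lambda'}\tau(H_{i})\geq e^{\eta_{i}}$ with $\eta_{i}\geq0$,
$i=1,2$. Put $\eta:=\eta_{1}+\eta_{2}$ and
$q:=\left((\lambda-\lambda')/(2dm^{2})\right)^{d}$. Then for every
positive integer $T\geq3\eta/q$ one has
$${\sf E}_{\lambda}\tau(H)\geq\frac{e^{\eta}}{20T^{2}}.$$
\end{Lm}
{\sc Proof. }Represent the marks as the union of \emph{basic} marks,
corresponding to the rate $\lambda'$, and independent \emph{extra}
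arrows with intensity $\lambda-\lambda'$. For $j\geq0$ choose, as a
function of the basic marks, a basic infection path $\pi_{j}$ in $H$
which crosses the time interval $[jT,(j+2)T]$. By \eqref{basic} and
the independence of the processes on $H_{1}$ and $H_{2}$, no such path
exists with probability at most $4T^{2}e^{-\eta}$.

For $j\geq1$ split $[jT,(j+1)T]$ into intervals of length $m^{-2}$.
Call such an interval free if it contains no basic mark. The total
intensity of basic marks is at most $m^{2}$, so the intervals are free
independently, each with probability at least $1/3$. During a free
interval the paths $\pi_{j-1}$ and $\pi_{j}$ stay at fixed vertices
and nobody recovers. Divide it into $d$ equal parts and require one
suitable extra arrow in each part. We see that, given the basic marks,
the extra arrows lead from $\pi_{j-1}$ to $\pi_{j}$ during this
interval with probability at least $q$. Therefore the probability that
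both paths exist and no such link occurs in $[jT,(j+1)T]$ is at most
$(1-q/3)^{T}\leq e^{-\eta}$.

If $\pi_{0},\ldots,\pi_{J-1}$ exist and are consecutively linked, an
infection path crosses $[0,(J+1)T]$. Hence
$${\sf P}_{\lambda}(\tau(H)\leq(J+1)T)\leq5JT^{2}e^{-\eta},\quad J\geq1.$$
Take $J=\lfloor e^{\eta}/(10T^{2})\rfloor$. If $J\geq1$, we get
${\sf E}_{\lambda}\tau(H)\geq(J+1)/2$, which suffices. If $J=0$, the
claim follows from ${\sf E}_{\lambda}\tau(H)\geq1$. $\square$

\begin{Lm}\label{L:traps}
{\rm (i)} For all sufficiently small $b>0$ and $a=3b/4$ there is an
$(a,b)$-family of traps consisting of trees.

{\rm (ii)} For $b\in(0,1/40)$ and $a=40b^{2}$ there is an
$(a,b)$-family of traps.
\end{Lm}
{\sc Proof. }In case (i) put $B_{D}=S_{D}$, $h_{D}=D$ and $a'=5b/7$.
In case (ii) put $B_{D}=K_{D}$, $h_{D}=D\ln D$ and $a'=a/2$. By Lemma
\ref{L:blocks} there are $u,v>0$ such that for all large $D$
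$${\sf E}_{a'}\tau(B_{D})\geq e^{uh_{D}},\qquad
{\sf P}_{b}(\tau(B_{D})\leq3\ln D)\geq e^{-vh_{D}},$$
and moreover
\begin{equation}\label{ratio}
\frac{v}{u}<\frac{2\ln(1/(2b))}{\ln(9/a)}.
\end{equation}
Indeed, in case (i) the infimum of the ratios $v/u$ provided by Lemma
\ref{L:blocks} tends to $49/25$ as $b\to0$, while the right-hand side
of \eqref{ratio} tends to 2. In case (ii) this infimum is 1, and
$9/a<(2b)^{-2}$.

For $0\leq n\leq2^{j}$ let $H_{j,n}$ be the complete binary tree of
height $j$ in which each of the first $n$ leaves is identified with a
vertex of its own copy of $B_{D}$. This graph has at most $2^{j+1}D$
vertices and diameter at most $2j+4$. For $j\geq1$ it contains
disjoint copies of $H_{j-1,n_{1}}$ and $H_{j-1,n_{2}}$ with
$n_{1}+n_{2}=n$. Put $a_{j}:=a-(a-a')2^{-j}$. We claim that, with a
constant $C$ depending only on $a$, $a'$ and $u$,
\begin{equation}\label{recursion}
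\ln{\sf E}_{a_{j}}\tau(H_{j,n})\geq nuh_{D}-R_{j},\qquad
R_{j}:=C2^{j}\ln D\sum_{i=1}^{j}i^{2}2^{-i}.
\end{equation}
For $j=0$ this is clear. For $j\geq1$ apply Lemma \ref{L:gluing} with
$\lambda'=a_{j-1}$, $\lambda=a_{j}$ and
$\eta_{i}=\max\{0,n_{i}uh_{D}-R_{j-1}\}$. Here $\eta\leq2^{j}uD^{2}$
and $\ln(1/q)=O(j^{2}\ln D)$. So $T$ can be chosen with
$\ln(20T^{2})\leq Cj^{2}\ln D=R_{j}-2R_{j-1}$, and \eqref{recursion}
follows by induction.

Now take $n\geq1$ and $j=\lceil\log_{2}n\rceil$, so that
$2^{j}\leq2n$. Since $\sum_{i\geq1}i^{2}2^{-i}=6$, we obtain
\begin{equation}\label{lower}
\ln{\sf E}_{a}\tau(H_{j,n})\geq n(uh_{D}-12C\ln D).
\end{equation}
On the other hand, the process on $H_{j,n}$ dies out by time $3\ln D$
if three independent events occur up to that time. There is no arrow
on the edges of the binary tree, the process on each copy of $B_{D}$
dies out, and each vertex outside these copies has a recovery mark.
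The binary tree has fewer than $4n$ vertices and fewer than $4n$
edges. Hence
\begin{equation}\label{upper}
\ln{\sf P}_{b}(\tau(H_{j,n})\leq3\ln D)\geq-n(vh_{D}+6\ln D+3).
\end{equation}

By \eqref{ratio} there is $c$ with $cu>\ln(9/a)$ and
$cv<2\ln(1/(2b))$. Let $H(\ell)$ be the graph $H_{j,n}$ with
$n=\lceil c\ell/h_{D}\rceil$, rooted at the root of the binary tree.
As $\ln D=o(h_{D})$, relations \eqref{lower} and \eqref{upper} yield
\eqref{alpha_beta} and \eqref{trap} once $D$ is fixed large enough.
The conditions on degrees, sizes and diameters hold by construction.
$\square$

\section{Auxiliary branching process}

From now on we fix an $(a,b)$-family of traps. By \eqref{alpha_beta}
we can choose $\delta\in(0,1)$ and $\gamma$ with
\begin{equation}\label{gamma}
(1+\delta)^{2}\ln\frac{9}{a}<\gamma<\alpha.
\end{equation}
For a large integer $N$ and $k=0,1,\ldots$ put
$$\ell_{k}:=\lfloor N(1+\delta)^{k}\rfloor,\qquad s_{k}:=\lfloor\delta\ell_{k}\rfloor.$$
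Both sequences are strictly increasing when $N$ is large.

The graph $G$ consists of the half-line
$\mathbb{Z}_{+}=\{0,1,\ldots\}$, called the \emph{spine}, and of
disjoint finite \emph{arms} $A_{0},A_{1},\ldots$ The arm $A_{k}$ is a
path with vertices $w^{k}_{1},\ldots,w^{k}_{\ell_{k}}$ together with a
copy $H_{k}$ of $H(\ell_{k})$, whose root $r_{k}$ is joined to
$w^{k}_{\ell_{k}}$. The vertex $w^{k}_{1}$ is joined to the spine
vertex $s_{k}$. We write $o$ for the spine vertex 0. The graph $G'$ is
$G$ with the additional edge $\{o,r_{0}\}$.

The graph $G$ is connected, has bounded degree, and is a tree if the
traps are trees. The ball of radius $R$ around $o$ meets only arms
with $\ell_{k}\leq(R+1)/\delta$. Since $|A_{k}|=O(\ell_{k})$ and the
$\ell_{k}$ grow geometrically, $G$ has linear growth.

In this section the infection rate is $b$. Following the idea of
\cite{B}, we cut infection paths at their visits to the spine. The
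return probabilities with taboo on the spine are
$$g_{k}(t):={\sf P}_{b}\left((w^{k}_{1},0)\to(w^{k}_{1},t)\mbox{ inside }A_{k}\right),
\qquad\Gamma_{k}:=\int_{0}^{\infty}g_{k}(t)\,dt.$$
If the pieces of paths are treated as independent, they form the
following age-dependent branching process. A particle of type
$x\in\mathbb{Z}_{+}$ has a standard exponential life-length. At rate
$b$ it produces particles of each neighbouring spine type and, if
$x=s_{k}$, particles of type $A_{k}$. A particle of type $A_{k}$ is an
independent contact process on $A_{k}$ started at $w^{k}_{1}$. It
lives until that process dies out, and it produces particles of type
$s_{k}$ at rate $b$ while $w^{k}_{1}$ is infected.

A spine particle thus has on average at most
$2b+b^{2}\sup_{k}\Gamma_{k}$ successors on the spine. Lemma
\ref{L:taboo} shows that this number is less than 1. In Lemma
\ref{L:extinction} we check that the contact process satisfies the
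mean equations of this branching process with inequality signs.

We shall use one general estimate. Consider the contact process on any
graph of bounded degree started at a vertex $x_{0}$, and let
$\mu(t;x)$ be the probability that $x$ is infected at time $t$. If $x$
is infected at time $t$, then either $x=x_{0}$ and $x$ has not
recovered, or $x$ received an arrow from an infected neighbour at some
time $s<t$ and has not recovered since. Marks before and after $s$ are
independent. Taking the mean number of such arrows, we get
\begin{equation}\label{last_arrow}
\mu(t;x)\leq\mathbb{I}(x=x_{0})e^{-t}+b\sum_{y\sim x}\int_{0}^{t}\mu(s;y)e^{-(t-s)}\,ds.
\end{equation}

\begin{Lm}\label{L:taboo}
If $N$ is large enough, then $\Gamma_{k}\leq3$ for all $k\geq0$.
\end{Lm}
{\sc Proof. }We omit the index $k$. First we estimate the life-length
of the arm. The process on $A$ dies out by time $\sqrt{\ell}$ if, up
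to that time, there is no arrow between $w_{\ell}$ and $r$ and the
processes on $H$ and on the path both die out. On the path the mean
number of infected vertices at time $t$ is at most
$\ell e^{-(1-2b)t}\leq\ell e^{-t/2}$. So the process on the path dies
out by time $\sqrt{\ell}$ with probability at least $1/2$. By
\eqref{basic}, \eqref{alpha_beta} and \eqref{trap}, for large $\ell$,
\begin{equation}\label{arm_life}
{\sf E}_{b}\tau(A)\leq2\sqrt{\ell}\,e^{\beta\ell+\sqrt{\ell}/2}\leq(2b)^{-2\ell}.
\end{equation}

Start the process on $A$ at $w_{1}$. Let $f(i)$, $1\leq i\leq\ell$, be
the mean total time during which $w_{i}$ is infected, and let
$f(\ell+1)$ be the same quantity for $r$. These numbers are finite,
and $f(1)=\Gamma$. Put $f(0)=0$. Integration of \eqref{last_arrow}
gives
$$f(i)\leq\mathbb{I}(i=1)+b\left(f(i-1)+f(i+1)\right),\quad1\leq i\leq\ell.$$
Since $2b<1$, iteration shows that $f$ is dominated by any
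non-negative function which satisfies the reverse inequalities and
dominates $f$ at $0$ and $\ell+1$. We have
$b((2b)^{-1}+2b)\leq1$ and $1+4b^{2}\leq2$. Consequently,
\begin{equation}\label{max_principle}
f(i)\leq2(2b)^{i-1}+f(\ell+1)(2b)^{\ell+1-i},\quad1\leq i\leq\ell.
\end{equation}

Now impose a further taboo on $r$, that is, run the process on the
path alone. The same argument gives \eqref{max_principle} without the
last term. The first infection of $r$ requires an arrow from
$w_{\ell}$ at a time when $w_{\ell}$ is infected in this taboo
process. Hence $r$ is ever infected with probability at most
$b\cdot2(2b)^{\ell-1}=(2b)^{\ell}$. By the strong Markov property and
monotonicity, $f(\ell+1)\leq(2b)^{\ell}\,{\sf E}_{b}\tau(A)$. Thus
\eqref{arm_life} and \eqref{max_principle} yield
$$\Gamma\leq2+(2b)^{2\ell}\,{\sf E}_{b}\tau(A)\leq3.\quad\square$$

\begin{Lm}\label{L:extinction}
If $N$ is large enough, then $\lambda_{1}(G)\geq b$.
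\end{Lm}
{\sc Proof. }Start the process on $G$ at $o$. An infection path which
ends at $(w^{k}_{1},t)$ enters $A_{k}$ for the last time through an
arrow from $s_{k}$ at some time $s<t$. Afterwards it stays inside
$A_{k}$. As in \eqref{last_arrow}, this gives
\begin{equation}\label{last_entry}
\mu(t;w^{k}_{1})\leq b\int_{0}^{t}\mu(s;s_{k})g_{k}(t-s)\,ds.
\end{equation}
Put $I_{T}:=\sum_{x\in\mathbb{Z}_{+}}\int_{0}^{T}\mu(t;x)\,dt$. This
quantity is finite because the degrees are bounded. Integrate
\eqref{last_arrow} over $[0,T]$, sum over the spine, and apply
\eqref{last_entry} and Lemma \ref{L:taboo}. Each spine vertex carries
at most one arm, so
$$I_{T}\leq1+(2b+3b^{2})I_{T}\leq1+\frac{11}{16}I_{T}.$$
Hence $I_{T}\leq16/5$ for all $T$.

It follows that the total number of arrows leaving infected spine
vertices has finite mean. Therefore, with probability 1, only finitely
many spine vertices and arms are ever infected. On each finite graph
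the process dies out with probability 1, and the same is then true on
$G$. $\square$

\section{Proofs of Theorems \ref{T:tree}, \ref{T:square} and \ref{T:rates}}

In this section the infection rate is $a$, and we write ${\sf P}$ for
the probability. Let $G^{\circ}$ be $G$ without the arm $A_{0}$. We
treat three settings at once.
\begin{itemize}
\item[(I)] The graph is $G^{*}$, obtained by joining $H_{0}$ to
$G^{\circ}$ by the edge $\{o,r_{0}\}$. It is a subgraph of $G'$.
\item[(II)] The graph is $G^{\circ}$, and the recovery rate at $o$ is
a small positive number.
\item[(III)] The graph is $G^{\circ}$, and the infection rate along
the spine edge $\{0,1\}$ is a large finite number.
\end{itemize}
In each setting let $G_{k}$ be the graph with the arms
$A_{k+1},A_{k+2},\ldots$ removed.

Two elementary facts will be used. Put $p:=a/9$. With probability at
least $(1-e^{-a})e^{-2}\geq p$, a unit time interval contains an arrow
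from a given vertex to a given neighbour and no recovery mark at
either of them. Also $e^{-1}\geq p$. Hence, if $x$ and $y$ are joined
by a path with at most $n$ edges, then in all three settings
\begin{equation}\label{crossing}
{\sf P}\left((x,t)\to(y,t+n)\mbox{ inside this path}\right)\geq p^{n}.
\end{equation}
Next, suppose that trials are made one after another and that each
succeeds with conditional probability at least $q$ given the past. The
number of trials may be random. Comparison with the binomial law and
Chernoff's bound give, for every $M>0$,
\begin{equation}\label{chernoff}
{\sf P}\left(\begin{array}{c}\mbox{at least $M$ trials are made, and fewer}\\
\mbox{than $qM/2$ of the first $\lceil M\rceil$ succeed}\end{array}\right)\leq e^{-qM/8}.
\end{equation}

Set $d_{0}:={\rm diam}\,H_{0}+1$ and
$$\theta:=\frac{p^{2d_{0}}}{12|H_{0}|},\qquad T_{k}:=\lceil e^{\gamma\ell_{k}}\rceil,
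\qquad V_{k}:=\theta\left(\frac{\theta}{8}\right)^{k}T_{k}.$$
Below $o(1)$ refers to $N\to\infty$ and is uniform in $k$. We have
$\ln(1/\theta)=O(\ln N)$ and $(k+1)/\ell_{k}=O(1/N)$. Therefore
\begin{equation}\label{V}
V_{k}=e^{(\gamma+o(1))\ell_{k}}.
\end{equation}
By \eqref{basic} and \eqref{trap},
\begin{equation}\label{trap_alive}
{\sf P}(\tau(H_{k})\leq T_{k})\leq2e^{-(\alpha-\gamma)\ell_{k}}.
\end{equation}
A \emph{visit} is an integer time at which $o$ is infected. Let
$\mathcal{B}_{k}$ be the event that the process on $G_{k}$ started at
$o$ has at least $V_{k}$ visits in $[0,T_{k})$. The local modification
is needed only in the next lemma.

\begin{Lm}\label{L:start}
Let $N$ be large. Then ${\sf P}(\mathcal{B}_{0})\geq2\theta$ in
setting {\rm (I)}. The same holds in setting {\rm (II)} if the
recovery rate at $o$ is at most $1/T_{0}$, and in setting {\rm (III)}
if the modified infection rate is large enough.
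\end{Lm}
{\sc Proof. }Consider setting (I). By \eqref{trap_alive} there is a
vertex $x\in H_{0}$ such that the process on $H_{0}$ started at $x$
lives until time $T_{0}$ with probability at least $1/(2|H_{0}|)$.
Every vertex of $H_{0}$ is within distance $d_{0}$ of $o$. Let
$t\in[2d_{0},T_{0})$ be an integer. The infection can go from $(o,0)$
to $(x,d_{0})$, survive in $H_{0}$ until time $t-d_{0}$, and then
reach $(o,t)$. By \eqref{crossing} and the Markov property, $t$ is a
visit with probability at least $p^{2d_{0}}/(2|H_{0}|)=6\theta$. So
the number $X\leq T_{0}$ of visits in $[0,T_{0})$ has mean at least
$3\theta T_{0}$. This implies
${\sf P}(X\geq\theta T_{0})\geq2\theta$.

In setting (II) the vertex $o$ does not recover before time $T_{0}$
with probability at least $e^{-1}\geq2\theta$.

In setting (III) the integers and the recovery marks at the vertices
0 and 1 cut $[0,T_{0}]$ into finitely many intervals. As the modified
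rate grows, the probability that each interval contains arrows in both
directions between 0 and 1 tends to 1. On this event every integer in
$[0,T_{0})$ is almost surely a visit. $\square$

\begin{Lm}\label{L:step}
There is $c>0$ such that for all large $N$ and all $k\geq0$, in each
of the three settings, ${\sf P}(\mathcal{B}_{k})\geq\theta$ implies
$${\sf P}(\mathcal{B}_{k+1})\geq{\sf P}(\mathcal{B}_{k})-e^{-c\ell_{k}}.$$
\end{Lm}
{\sc Proof. }Write $H=H_{k+1}$ and $r=r_{k+1}$, and let $w$ be the
neighbour of $r$ outside $H$. Let $d=s_{k+1}+\ell_{k+1}+1$ be the
distance from $o$ to $r$. Put $d'={\rm diam}\,H+1$ and $n=d+d'$. Then
$n=((1+\delta)^{2}+o(1))\ell_{k}$. By \eqref{gamma} and \eqref{V}
there is a constant $c_{1}>0$ such that for large $N$
\begin{equation}\label{many}
\frac{p^{n}T_{k}}{n}\geq\frac{p^{n}V_{k}}{n}\geq e^{c_{1}\ell_{k}},
\qquad\frac{\theta\,T_{k+1}}{T_{k}}\geq e^{c_{1}\ell_{k}}.
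\end{equation}
In particular, we may assume that $n\leq T_{k}\leq T_{k+1}/8$. Let
$\xi_{t}$ be the process on $G_{k+1}$ started at $o$, and put
$$\mathcal{A}:=\{\xi_{t}\cap H\neq\varnothing\mbox{ for all }t\in[2T_{k},T_{k+1}]\}.$$

\emph{Step 1: the visits infect the next trap.} Let $\sigma_{1}=0$,
and let $\sigma_{j+1}$ be the first visit of the process on $G_{k}$
which is not earlier than $\sigma_{j}+n$. On $\mathcal{B}_{k}$ at
least $V_{k}/n$ of these stopping times are less than $T_{k}$. Call
$t=\sigma_{j}+d-1$ an \emph{entry time} if two conditions hold.
Firstly, $(o,\sigma_{j})\to(w,t)$ inside the shortest path from $o$ to
$w$. Secondly, $[t,t+1]$ contains an arrow from $w$ to $r$ and no
recovery mark at $w$.

Given the marks up to time $\sigma_{j}$, this happens with probability
at least $p^{d}$, and the outcome is known at time $\sigma_{j}+d$. By
\eqref{chernoff}, the probability that $\mathcal{B}_{k}$ occurs and
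the times $\sigma_{j}<T_{k}$ produce fewer than $M:=p^{d}V_{k}/(2n)$
entry times is at most $\exp\{-p^{d}V_{k}/(8n)\}$.

The event $\mathcal{B}_{k}$ and the entry times do not depend on the
marks inside $H$. Condition on all the other marks, and suppose that
at least $M$ entry times have been produced. They are at least $n$
apart, and each of them satisfies $t+d'\leq2T_{k}$. Put
$$\widehat{\xi}_{s}:=\{x\in H:(x,s)\to(y,T_{k+1})\mbox{ inside }H\mbox{ for some }y\in H\}.$$
This set is determined by the marks inside $H$ after time $s$. Call an
entry time $t$ \emph{accepted} if $r$ has no recovery mark in
$[t,t+1]$ and $r\in\widehat{\xi}_{t+1}$.

Examine the entry times in decreasing order. Given the marks inside
$H$ after time $t+d'$, the time $t$ is accepted with probability at
least $p^{d'}$ whenever $\widehat{\xi}_{t+d'}\neq\varnothing$. This
follows from \eqref{crossing}. If $\widehat{\xi}_{0}\neq\varnothing$,
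then all the sets $\widehat{\xi}_{t+d'}$ are non-empty. So the
probability that $\widehat{\xi}_{0}\neq\varnothing$ and no entry time
is accepted is at most $(1-p^{d'})^{M}$. Moreover,
${\sf P}(\widehat{\xi}_{0}=\varnothing)={\sf P}(\tau(H)\leq T_{k+1})$.

An accepted entry time $t$ yields an infection path from $(o,0)$ to
$(r,t+1)$ which then stays in $H$ until time $T_{k+1}$. Hence it
implies $\mathcal{A}$. In view of \eqref{trap_alive} we conclude that
\begin{equation}\label{error1}
{\sf P}(\mathcal{B}_{k}\setminus\mathcal{A})\leq2\exp\left\{-\frac{p^{n}V_{k}}{8n}\right\}
+2e^{-(\alpha-\gamma)\ell_{k+1}}.
\end{equation}

\emph{Step 2: the trap keeps reinfecting the origin.} From here on,
visits refer to the process $\xi$. Let $\mathcal{R}$ be the event that
$(t,t+T_{k}]$ contains a visit for every integer
$t\in[2T_{k},T_{k+1}-T_{k}]$. Suppose that $\xi$ meets $H$ at an
integer time $s$. By \eqref{crossing}, $s+n$ is then a visit with
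conditional probability at least $p^{n}$. Apply this successively to
$s=t,t+n,t+2n,\ldots$ and sum over $t$. We get
\begin{equation}\label{error2}
{\sf P}(\mathcal{A}\setminus\mathcal{R})\leq T_{k+1}(1-p^{n})^{\lfloor T_{k}/n\rfloor}.
\end{equation}

\emph{Step 3: each reinfection restarts the smaller system.} Let
$\rho_{1}$ be the first visit after time $2T_{k}$, and let
$\rho_{j+1}$ be the first visit after time $\rho_{j}+T_{k}$. Put
$J:=\lceil T_{k+1}/(4T_{k})\rceil$, so that $(2J+2)T_{k}\leq T_{k+1}$.
On $\mathcal{R}$ we have $\rho_{j}\leq(2j+1)T_{k}$ for $j\leq J$.
Hence the disjoint intervals $[\rho_{j},\rho_{j}+T_{k})$, $j\leq J$,
lie in $[0,T_{k+1})$.

Call the $j$-th interval successful if the marks shifted in time by
$\rho_{j}$ satisfy $\mathcal{B}_{k}$. A successful interval contains
at least $V_{k}$ visits. By the strong Markov property, the
conditional probability of success is
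${\sf P}(\mathcal{B}_{k})\geq\theta$. If at least $\theta J/2$ of the
first $J$ intervals are successful, then the number of visits before
time $T_{k+1}$ is at least
$$\frac{\theta JV_{k}}{2}\geq\frac{\theta\,T_{k+1}}{8T_{k}}V_{k}=V_{k+1}.$$
Thus \eqref{chernoff} gives
\begin{equation}\label{error3}
{\sf P}(\mathcal{R}\setminus\mathcal{B}_{k+1})\leq e^{-\theta J/8}.
\end{equation}
By \eqref{many}, the sum of the right-hand sides of
\eqref{error1}--\eqref{error3} is at most $e^{-c\ell_{k}}$ for large
$N$, with $c=(\alpha-\gamma)/2$. $\square$

\medskip
\noindent{\sc Proof of Theorems \ref{T:tree}--\ref{T:rates}. }Take the
family of traps from part (i) of Lemma \ref{L:traps} for Theorem
\ref{T:tree}, and from part (ii) for Theorem \ref{T:square}. Since
$\ln(1/\theta)=O(\ln N)$, we can fix $N$ so large that Lemmas
\ref{L:extinction}--\ref{L:step} apply and
$$\sum_{k\geq0}e^{-c\ell_{k}}\leq\sum_{\ell\geq N}e^{-c\ell}\leq\theta.$$
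By Lemmas \ref{L:start} and \ref{L:step} and induction,
${\sf P}(\mathcal{B}_{k})\geq\theta$ for all $k$. By \eqref{V},
$V_{k}\to\infty$. So in each of the three settings the process started
at $o$ has infinitely many visits with probability at least $\theta$.

Settings (II) and (III) give Theorem \ref{T:rates}, because
$G^{\circ}$ is a subgraph of $G$. Setting (I) gives
$\lambda_{2}(G')\leq\lambda_{2}(G^{*})\leq a$, while
$\lambda_{1}(G)\geq b$ by Lemma \ref{L:extinction}. This proves
Theorem \ref{T:square} and the first assertion of Theorem
\ref{T:tree}.

Finally, in the case of Theorem \ref{T:tree} the tree $G^{*}$ arises
from the tree $G^{\circ}$ by attaching finitely many leaves one after
another. For $i=1,2$ we have
$\lambda_{i}(G^{*})\leq a<b\leq\lambda_{i}(G^{\circ})$. Hence at least
one of these steps strictly decreases $\lambda_{i}$. $\square$

\end{document}
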